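\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\title{Okounkov bodies of prescribed shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\A{{\mathbb A}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dv}{div}

\begin{document}

\begin{abstract}
K\"uronya, Lozovanu and Maclean asked which convex bodies are Okounkov bodies of divisors, and answered the question for surfaces. We prove two realisation theorems in higher dimension. First, in every dimension at least three, every rational polytope is a translate of an Okounkov body. Hence, up to translation, Okounkov bodies are dense among all convex bodies; this is false for surfaces. Second, the region under the graph of any rational polynomial with negative definite Hessian, over a rational polytope in the positive orthant containing the origin, becomes an Okounkov body after multiplication by a simplex. If the polytope is a standard simplex or cube on which the polynomial is positive, then the divisor can be chosen ample.
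\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a smooth complex projective $n$-fold and let
\[
Y_\bullet\ :\ X=Y_0\supset Y_1\supset\ldots\supset Y_n=\{\mathrm{pt}\}
\]
be an admissible flag, so that $Y_i$ is smooth and irreducible of codimension $i$. Successive orders of vanishing along the flag define a valuation $\nu$ on $\C(X)$ with values in $\Z^n$. Applied to local equations, it gives a vector $\nu(D')\in\Q^n$ for every $\Q$-divisor $D'$. The Okounkov body of a big $\Q$-divisor $D$ is the convex body
\[
\Delta_{Y_\bullet}(X;D)=\overline{\{\nu(D')\ |\ 0\leq D'\sim_\Q D\}}\subseteq\R^n .
\]
It was introduced by Lazarsfeld and Musta\c t\u a \cite{LM} and by Kaveh and Khovanskii \cite{KK}, following Okounkov. Its Euclidean volume is $\vol_X(D)/n!$.

For arbitrary graded linear series every convex body occurs, up to scaling and translation \cite{LM}. Divisors are much more rigid. K\"uronya, Lozovanu and Maclean \cite{KLM} proved that line bundles give only countably many bodies, and asked which ones they are. On a surface the body is a polygon whose lower boundary is the graph of an increasing function \cite[Theorem B]{KLM}. For instance, no translate of the triangle with vertices $(0,1)$, $(1,0)$, $(1,1)$ occurs.

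Invariant flags on smooth toric varieties obey a similar restriction in all dimensions. By \cite[Proposition 6.1]{LM}, the only inner facet normals which can lie in the positive orthant are the coordinate vectors. Our first result, proved in Section 1, shows that from dimension three onwards no such restriction holds in general.

\begin{theoremA}
Let $n\geq3$ and let $P\subset\R^n$ be an $n$-dimensional polytope with rational vertices. There exist a smooth projective rational $n$-fold $X$, an admissible flag $Y_\bullet$ and a big $\Q$-divisor $D$ on $X$ such that $\Delta_{Y_\bullet}(X;D)$ is a translate of $P$. If $P$ is a lattice polytope, then $D$ can be taken integral.
\end{theoremA}

In particular, translates of Okounkov bodies are dense among the convex bodies of $\R^n$ for the Hausdorff metric when $n\geq3$. The proof moves the boundary of a toric variety away from the flag by a mutation in the sense of \cite{ACGK}.

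Okounkov bodies need not be polytopes. The curved examples of \cite[Section 6.3]{LM} and \cite[Section 3]{KLM} inherit their shape from the round nef cone of a surface, and so are bounded by quadrics and hyperplanes. Our main theorem says that one can prescribe an arbitrary polynomial boundary, and indeed the whole body, at the cost of a factor which is a simplex.

\begin{theoremB}
Let $Q\subset\R^d_+$ be a $d$-dimensional rational polytope containing the origin. Let $h\in\Q[x_1,\ldots,x_d]$ have negative definite Hessian at every point of $Q$ and be positive somewhere on $Q$. Put
\[
K_h=\{(x,t)\in Q\times\R\ |\ 0\leq t\leq h(x)\}.
\]
There exist a rational simplex $\Sigma$, a smooth projective variety $X$, an admissible flag $Y_\bullet$ and a big $\Q$-divisor $D$ on $X$ such that
\[
\Delta_{Y_\bullet}(X;D)=K_h\times\Sigma .
\]
If $h>0$ on $Q$, and the normal fan of $Q$ is smooth and has $\R^d_+$ as one of its cones, then $D$ can be taken ample.
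\end{theoremB}

These theorems fall short of a complete list of Okounkov bodies. We do not know when the factor $\Sigma$ can be removed, and we obtain no bound on its dimension.

To prove Theorem B we build a family of projective spaces over $\P^1$, with fibre $F$, and divisors $B(x)$ depending affinely on $x$. We arrange that $B(x)-tF$ is ample for $t<h(x)$ and not big for $t\geq h(x)$. Section 3 shows, by a duality argument, that toric modifications of finitely many fibres can produce the right top self-intersection. In Section 4 we blow up very general points so that the top self-intersection becomes the only obstruction to ampleness. A toric bundle then turns $x$ into coordinates of the body; this last device goes back to Cutkosky \cite{Cu}.

The step involving very general points builds on OpenAI's theorem that the Seshadri constant of an ample line bundle at sufficiently many very general points is maximal \cite{O1,O2}. See Ito \cite{It2} for an exposition, and \cite{LU} for an application to non-polyhedral nef cones. That theorem treats one line bundle at a time, whereas we need one set of points which works for a compact family of real classes. We prove the statement we need in Section 2.

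Several ingredients of that section are not new. The treatment of simplices by a nodal cubic is that of \cite{O1,O2}, and the valuations at the node go back to \cite{CFKLRS}. Degeneration to leading terms and cutting of polytopes are as in \cite{It1} and \cite{Du}. Adjusting volumes by means of pieces placed at corners is reminiscent of the symplectic packings of \cite{BHO}.

\section{Polytopes as Okounkov bodies}

\begin{proof}[Proof of Theorem A]
Choose a smooth projective toric variety $X_0$ whose fan refines the normal fan of $P$, and let $D_0$ be the nef invariant $\Q$-divisor with polytope $P$. Let $x_1,\ldots,x_n$ be the coordinates on the torus $T$. Denote by $S$ the set of primitive ray generators of the fan other than $e_1$. We identify $w\in S$ with the corresponding divisorial valuation.

Since $n\geq3$, we can choose $\lambda\in\Z^n$ which has both a positive and a negative entry, and which lies in none of the subspaces $\R e_1+\R w$ with $w\in S$. For each $w\in S$ there is then a vector $m_w\in\Z^n$ with
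\[
\langle\lambda,m_w\rangle=0,\qquad\langle e_1,m_w\rangle>0,\qquad\langle w,m_w\rangle<0 .
\]
Indeed, either $w=-e_1$, or the vectors $\lambda,e_1,w$ are linearly independent. For a large integer $N$ set
\[
u=\prod_{w\in S}(1+x^{m_w})^N,\qquad y_i=x_iu^{\lambda_i}.
\]
As $y^{m_w}=x^{m_w}$, the function $u$ is given by the same formula in the $y_i$. Hence $x\mapsto y$ is birational. More precisely, $u$ is regular on $\A^1\times(\C^*)^{n-1}$ and equals $1$ where $x_1=0$, and $x\mapsto y$ is an automorphism of the open subset $U=\{u\neq0\}$ of this variety.

Consider the finitely many prime divisors of $X_0$ which are not divisors of $U$. We claim that along each of them some $y_i$ has a pole. For a component of $\{u=0\}\subset T$, take $i$ with $\lambda_i<0$. For $w\in S$ we have $w(1+x^m)=\min(0,\langle w,m\rangle)$, so $w(u)\leq-N$. Thus $w(y_i)<0$ when $\lambda_i>0$ and $N$ is large.

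These valuations are therefore centred at infinity in the projective space with affine coordinates $y$. Blowing up over infinity, we obtain a smooth projective compactification $X$ of $\A^n_y$ on which every prime divisor of $X_0$ appears as a divisor. Let $Y_i$ be the closure of $\{y_1=\ldots=y_i=0\}$. By embedded resolution of $Y_1$ in $X$, then of $Y_2$ in $Y_1$, and so on, we may assume that $Y_\bullet$ is admissible. All the centres again lie over infinity.

Let $D$ be obtained by pulling $D_0$ back to a common resolution and pushing forward to $X$. It is integral if $P$ is a lattice polytope. Every prime divisor of $X_0$ appears on $X$, so for a rational function $f$ we have $\dv(f)+rD\geq0$ on $X$ if and only if $\dv(f)+rD_0\geq0$ on $X_0$. Hence, for $r$ sufficiently divisible, $H^0(X,rD)$ is spanned by the monomials $x^p$ with $p\in rP\cap\Z^n$.

Finally, $u$ equals $1$ along $Y_1$, so $\nu(u)=0$ and $\nu(x^p)=\nu(y^p)=p$. These values are distinct, so they are all the values taken by $\nu$ on the non-zero elements of the span. It follows that $D$ is big and that $\Delta_{Y_\bullet}(X;D)=P+\nu(D)$.
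\end{proof}

\section{Interpolation on real polytopes}

Fix $n\geq2$ and let $T=(\C^*)^n$. For a bounded set $A\subset\R^n$, let $V(A)$ be the span of the monomials with exponents in $A\cap\Z^n$. We say that $A$ is \emph{$(N,\eps)$-bounded} if, for every integer $r\geq1$, no non-zero element of $V(rA)$ has multiplicity greater than $r\eps$ at each of $N$ general points of $T$. For a given $r$ this says that a matrix depending algebraically on the points is injective, so it is enough to exhibit one configuration. The standard simplex of size $\eps$ is $(1,\eps)$-bounded.

\begin{lemma}\label{initial}
Let $V=\bigoplus_qV_q\,x_{j+1}^{q_{j+1}}\cdots x_n^{q_n}$ be finite-dimensional, where the $V_q$ are spaces of Laurent polynomials in $x_1,\ldots,x_j$. Choose holomorphic coordinates $z$ centred at a point of $(\C^*)^j$. Order the monomials in $z$ by a positive weight, breaking ties lexicographically. Let $A$ be the set of pairs $(\alpha,q)$ such that $z^\alpha$ is the lowest monomial of an element of $V_q$. If no non-zero element of $V(A)$ has multiplicity greater than $c$ at $N$ general points, then the same holds for $V$.
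\end{lemma}

\begin{proof}
Choose bases of the $V_q$ consisting of elements $f=z^\alpha+\ldots$ with distinct lowest monomials. For a small perturbation $\omega$ of the weight, $z^\alpha$ is the only term of least weight in each of these finitely many series. Then $\tau^{-\langle\omega,\alpha\rangle}f(\tau^\omega z)\to z^\alpha$ locally uniformly as $\tau\to0^+$. Rescale the first $j$ coordinates of the given $N$ points by $\tau^\omega$. The matrix of conditions for $V$ at the resulting points, with its rows and columns rescaled, tends to the matrix for $V(A)$. It is therefore injective for small $\tau$.
\end{proof}

\begin{lemma}\label{cut}
Let $A\subset\Z^n$ be finite, let $\lambda_1,\ldots,\lambda_s$ be real affine functions, and let $A_j\subseteq A$ be the subset on which $\lambda_j$ equals $\lambda=\min_i\lambda_i$. Let $W_j\subseteq V(A)$ be subspaces with $W_j\cap V(A_j)=0$. Then suitable translates of the $W_j$ by elements of $T$ have zero intersection.
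\end{lemma}

\begin{proof}
Up to a scalar, the operator $x^p\mapsto\tau^{\lambda_j(p)}x^p$ is a translation by an element of $T$. If the lemma fails, then for every $\tau>0$ there is a non-zero $\sum c_p(\tau)x^p$ such that $\sum c_p(\tau)\tau^{\lambda_j(p)}x^p\in W_j$ for all $j$. Normalise it so that $\max_p|c_p(\tau)|\tau^{\lambda(p)}=1$. Along some sequence $\tau\to0$ the numbers $c_p(\tau)\tau^{\lambda(p)}$ have limits $b_p$, not all zero. Passing to the limit gives $\sum_{p\in A_j}b_px^p\in W_j$, so this sum is zero for every $j$. As the $A_j$ cover $A$, this is a contradiction.
\end{proof}

Let $P\subset\R^m$ be an $m$-dimensional polytope with real vertices, where $1\leq m\leq n$. A \emph{suspension} of $P$ is a polytope
\[
\Pi=\conv\bigl(P,\ q_{m+1}+a_{m+1}e_{m+1},\ \ldots,\ q_n+a_ne_n\bigr)\subset\R^n,
\]
with $q_i\in\R^m$ and heights $a_i>0$. Its slice over $(z_{m+1},\ldots,z_n)$ is
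\[
\Bigl(1-\sum z_i/a_i\Bigr)P+\sum(z_i/a_i)q_i ,
\]
and $n!\vol\Pi=m!\vol P\cdot\prod a_i$. We shall use three operations on $P$, each of which preserves the total volume.

\begin{enumerate}
\item \emph{Shaking.} Choose a basis of $\Z^m$, and let $\ell(q)$ be the length of the fibre of $P$ over $q$ under the projection along the first basis vector. Replace $P$ by $\{(t,q)\ |\ 0\leq t\leq\ell(q)\}$, and set the first coordinate of each $q_i$ to zero.
\item \emph{Passing to the node.} Suppose that $m=2$, that all $q_i=0$, and that
\[
P=\{(x,y)\ |\ 0\leq y\leq b,\ 0\leq x\leq\ell(y)\},
\]
where $\ell(b)=0$ and all slopes of $\ell$ lie in $[-c,-1]$. Choose $\theta\in(0,1)$ with $9c\,\theta(1-\theta)\leq1$, and replace $P$ by
\[
P_\theta=\{(p,t)\ |\ 0\leq t\leq b/3,\ -3(1-\theta)\ell(3t)\leq p\leq3\theta\ell(3t)\}.
\]
\item \emph{Cutting.} Replace $P$ by the domains of linearity of a concave piecewise affine function on $P$.
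\end{enumerate}

\begin{lemma}\label{moves}
If one of these operations turns $\Pi$ into suspensions $\Pi_j$ which are $(N_j,\eps)$-bounded, then $\Pi$ is $(\sum N_j,\eps)$-bounded.
\end{lemma}

\begin{proof}
The operations commute with dilation, so we suppress $r$.

For (1), the monomials on a fibre of length $\ell$ span a space whose non-zero elements vanish to order at most $\ell$ at $x_1=1$. Now apply Lemma \ref{initial}.

For (3), extend the affine pieces of the function to $\R^n$ so that they vanish at the apices. Then apply Lemma \ref{cut}, with $W_j$ defined by the multiplicity conditions at $N_j$ general points.

For (2), all slices of $\Pi$ are dilates of $P$, so it suffices to locate the lowest exponents of $V(P)$. Write $\ell(y)=\min_i(d_i-c_iy)$ with $1\leq c_i\leq c$, and use this formula for all $y\geq0$. Take an irreducible cubic polynomial $g$ in two variables which contains the cube of the second variable and has a node in $(\C^*)^2$. Choose coordinates at the node in which $g=\xi\eta$, and give $\xi$ and $\eta$ the weights $1/\theta$ and $1/(1-\theta)$.

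Let $0\neq f\in V(P)$ and write $f=g^jf_0$ with $g\nmid f_0$. The degree of $g$ for the weights $(1,c_i)$ on the original variables is $3c_i$. Hence $\deg f_0\leq d_i-3c_ij$ for all $i$, that is, $\deg f_0\leq\ell(3j)$. If the lowest term of $f_0$ at the node has weight $w$, then $f_0$ vanishes to order at least $\theta w$ on one branch and at least $(1-\theta)w$ on the other. B\'ezout's theorem gives $w\leq3\ell(3j)$.

Let $\xi^\alpha\eta^\beta$ be the lowest monomial of $f$, and put $t=\min(\alpha,\beta)\geq j$. Then
\[
0\leq\frac{\alpha-t}{\theta}+\frac{\beta-t}{1-\theta}\leq3\ell(3j)-\frac{t-j}{\theta(1-\theta)}\leq3\ell(3t).
\]
Thus $(\alpha-\beta,t)\in P_\theta$. We conclude by Lemma \ref{initial}, followed by shaking in the direction $(1,1)$.
\end{proof}

When we call two polytopes close, we mean that they are combinatorially equivalent and that corresponding vertices are close. We say that $P_0\subset\R^m$ is \emph{fillable} if each suspension $\Pi_0$ of $P_0$ has the following property: there is $\eps_0>0$ such that every suspension $\Pi$ sufficiently close to $\Pi_0$, and satisfying
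\[
n!\vol\Pi=N\eps^n\quad\text{with }N\in\Z\text{ and }0<\eps<\eps_0,
\]
is $(N,\eps)$-bounded.

\begin{proposition}\label{fill}
Every simple polytope is fillable.
\end{proposition}

\begin{proof}
We shall use the following criterion. Let $P_1,\ldots,P_s\subset\R^m$ be fillable, with total volume $\vol P_0$. Suppose that whenever $P$ is close to $P_0$, and $v_j$ is close to $\vol P_j$ with $\sum v_j=\vol P$, our operations can turn $P$ into polytopes close to the $P_j$ and of volumes exactly $v_j$. Then $P_0$ is fillable. Indeed, for small $\eps$ we can choose the $v_j$ so that the volume of each suspended piece is an integral multiple of $\eps^n/n!$, and apply Lemma \ref{moves}.

\smallskip\noindent\emph{Step 1: segments.}
This is the argument of \cite{O1,O2}. Write $E(a_1,\ldots,a_n)=\conv(0,a_1e_1,\ldots,a_ne_n)$. Shaking turns a suspension of a segment into such a simplex.

Consider a coordinate triangle with legs $a\leq b$. For any $0<\gamma\leq a/3$, passing to the node with $1-\theta=\gamma/(3b)$ turns it into the triangle with vertices
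\[
(-\gamma,0),\qquad(3b-\gamma,0),\qquad(0,a/3).
\]
Any $w\geq3b$ can be written as $3b-\gamma+ja/3$ with such a $\gamma$ and an integer $j\geq1$. Then $w$ is the width of the new triangle for the form $p-jt$. Shake along the kernel of this form, and then along the other coordinate axis. The result is a coordinate triangle with legs $w$ and $ab/w$.

Thus two legs $a,b\geq3\eps$ may be replaced by $\eps$ and $ab/\eps$. If all $a_i\geq3\eps$ and $\prod a_i=N\eps^n$, we arrive in this way at $E(\eps,\ldots,\eps,N\eps)$. Divide its last leg into $N$ equal parts, cut it into the corresponding $N$ simplices, and shake each of them along $e_n$. We obtain $N$ standard simplices of size $\eps$. Hence segments are fillable.

\smallskip\noindent\emph{Step 2: pyramids.}
Let $P_0=\conv(F,c)$ be a pyramid. Shake it in a rational direction which points from $c$ to the relative interior of $F$. After reordering the coordinates, a suspension of $P_0$ becomes a suspension of an affine copy of $F$ in $\R^{m-1}$. The same direction works for nearby polytopes. So $P_0$ is fillable if all affine copies of $F$ are. In particular, all simplices are fillable.

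\smallskip\noindent\emph{Step 3: quadrilaterals.}
A segment from a vertex to a variable point of a non-adjacent side cuts a parallelogram into a triangle and a trapezium. By the criterion, we may therefore assume that $P_0$ has two opposite sides which are not parallel.

Choose a line which crosses the interiors of these two sides and is parallel to neither of the others. Shake along a long primitive vector $e$ whose direction is close to that of the line. The function giving the lengths of the fibres vanishes at both ends and has three linear pieces. The middle piece is not constant, and all slopes are $O(|e|^{-2})$. Shaking along the other axis now gives a polygon as in operation (2), for which $\ell$ has exactly two linear pieces.

For $\theta$ near $1$, passing to the node gives a pentagon with consecutive vertices
\begin{gather*}
A_-=(-(1-\theta)d_0,0),\qquad A_+=(\theta d_0,0),\qquad B_+=(\theta d_1,t_1),\\
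C=(0,t_2),\qquad B_-=(-(1-\theta)d_1,t_1),
\end{gather*}
where $d_0>d_1>0$. The direction of $B_+-A_-=(d_0-\theta(d_0-d_1),t_1)$ varies strictly monotonically with $\theta$. Choose $\theta$ so that this direction is rational. For nearby quadrilaterals, adjust $\theta$ so that the direction stays the same.

Cut the pentagon from $B_+$ to an interior point $R$ of the side $A_-B_-$. The quadrilateral $A_-A_+B_+R$ has the diagonal $A_-B_+$, and the quadrilateral $RB_+CB_-$ has the horizontal diagonal $B_-B_+$. Shaking along these diagonals gives two triangles. Their areas are adjusted by moving $R$, so the criterion applies.

\smallskip\noindent\emph{Step 4: bipyramids.}
Let $m\geq3$ and $P_0=\conv(\sigma,p,q)$, where $\sigma=\conv(v_1,\ldots,v_m)$ is an $(m-1)$-simplex whose relative interior is crossed by the open segment $pq$. We shall move the apex $p$ until $p-q$ has rational direction.

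For $i\geq2$ and small $\alpha_i,\beta_i>0$, put
\[
p'=p+\alpha_i(v_1-p)+\beta_i(v_i-p),
\]
and choose a point $r$ on the edge $pv_1$, sufficiently close to $p$. The rays from $p'$ through $v_1$, $r$ and $v_i$ divide the plane of the triangle $pv_1v_i$ into three convex sectors. These are the domains of linearity of a concave function. Extend each of its three affine pieces to $\R^m$ by giving it the same value at the remaining vertices $v_j$ as at $p'$.

The segment $p'q$ still crosses $\sigma$, so $q$ lies in the domain corresponding to the sector between $v_1$ and $v_i$. Consequently $P_0$ is cut into three pieces: the bipyramid $\conv(\sigma,p',q)$, a simplex, and an iterated pyramid over the quadrilateral $rpv_ip'$. The last two are fillable by Steps 2 and 3. Their total volume is controlled by $\alpha_i+\beta_i$, and its distribution between them is controlled by $r$. The parameter $\alpha_i-\beta_i$ remains free, and moves $p'$ parallel to $v_1-v_i$.

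Do this successively for $i=2,\ldots,m$. When the volumes of all the pieces are fixed, the free parameters are affine coordinates for the final apex $p^*$ in a hyperplane parallel to $\sigma$. We can therefore make the direction of $p^*-q$ rational, and keep it fixed as the polytope and the prescribed volumes vary slightly. Shaking in this direction turns the final bipyramid into a simplex. By the criterion, $P_0$ is fillable.

\smallskip\noindent\emph{Step 5: simple polytopes.}
We argue by induction on $m$, the case $m=1$ being Step 1. Fix an interior point $c$ of $P_0$. Near each vertex $v$ choose one point on each of the $m$ edges through $v$, and let $\sigma_v$ be their convex hull. Truncate $P_0$ along all the $\sigma_v$.

The cones from $c$ over the facets of the truncated polytope are the domains of linearity of its gauge function. They cut $P_0$ into the bipyramids $\conv(\sigma_v,v,c)$ and the pyramids $\conv(F',c)$, where $F'$ is a facet $F$ of $P_0$ with its vertices truncated. Each $F'$ is simple, so all these pieces are fillable by induction and Steps 2--4.

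For $v\in F$, let $\tau_{v,F}$ be the volume of the pyramid with apex $c$ over the corner removed from $F$ at $v$. The volumes of the pieces are
\[
\sum_{F\ni v}\tau_{v,F}\qquad\text{and}\qquad\vol\conv(F,c)-\sum_{v\in F}\tau_{v,F}.
\]
For fixed $v$, the $m$ numbers $\tau_{v,F}$ are constant multiples of the products of $m-1$ of the $m$ chosen distances from $v$. They can thus be varied independently. The incidence graph of vertices and facets is connected, so we obtain all nearby systems of volumes with the correct sum. The same holds, continuously, for nearby polytopes, and the criterion completes the proof.
\end{proof}

\section{Convex polynomials and toric degenerations}

Let $\Delta^k=\{u\in\R^k_+\ |\ \sum u_j\leq1\}$ and put $u_0=1-\sum u_j$. A \emph{block} consists of an integer $k\geq1$ and disjoint non-empty subsets $I_1,\ldots,I_m$ of $\{1,\ldots,k\}$. Set $\tau_i=\sum_{j\in I_i}u_j$ and
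\[
S_m=\Bigl\{s\in\R^m\ \Big|\ s_1>\ldots>s_m>0,\ \sum s_i<1\Bigr\}.
\]
For $s\in S_m$ we define
\begin{gather*}
\varphi_s(u)=\max(0,\ s_1-\tau_1,\ \ldots,\ s_m-\tau_m),\qquad e(s)=k!\int_{\Delta^k}\varphi_s(u)\,du,\\
P_s=\{(u,y)\in\Delta^k\times\R\ |\ y\geq\varphi_s(u)\}.
\end{gather*}

\begin{lemma}\label{block}
The normal fan of $P_s$ is smooth and does not depend on $s\in S_m$. The function $e$ on $S_m$ is a polynomial with rational coefficients.
\end{lemma}

\begin{proof}
The polyhedron $P_s$ is defined by $u_j\geq0$ for $0\leq j\leq k$, by $y\geq0$, and by $y+\tau_i\geq s_i$. Fix a point of $P_s$, and call an index $i$ active if $y+\tau_i=s_i$ there.

The active $\tau_i$ have sum less than $1$. So there is an index $j_*$, belonging to no active $I_i$, with $u_{j_*}>0$. Use $y$ and the $u_j$ with $j\neq j_*$ as integral affine coordinates. The numbers $0,s_1,\ldots,s_m$ are distinct. Hence among the equality $y=0$ and the active equalities with $\tau_i=0$, at most one holds. Modulo the vanishing $u_j$, its linear part is $y$. Each other active equality involves a coordinate $u_j>0$ which occurs in no other equality.

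It follows that the linear parts of the equalities holding at our point form part of a lattice basis. So the normal fan is smooth and locally constant in $s$, and therefore constant. Finally, the volume of $P_s\cap\{y\leq2\}$ is $(2-e(s))/k!$. The volume of a polytope with fixed rational normal fan is a rational polynomial in its support numbers.
\end{proof}

Let $Q\subset\R^d$ be a $d$-dimensional polytope. A \emph{block polynomial on $Q$} is a polynomial $e(s(x))$, where $e$ comes from a block and $s:\R^d\to\R^m$ is a rational affine map with $s(Q)\subset S_m$.

\begin{proposition}\label{convex}
Let $g\in\Q[x_1,\ldots,x_d]$ have positive definite Hessian on $Q$. Then some positive integral multiple of $g$ is the sum of a rational affine function and finitely many block polynomials on $Q$, all with the same $k$.
\end{proposition}

\begin{proof}
Put $a_i=|I_i|$, $a_0=k+1-\sum_{i\geq1}a_i$ and $\tau_0=1-\sum_{i\geq1}\tau_i$. For the uniform measure on $\Delta^k$, the vector $(\tau_0,\ldots,\tau_m)$ has the Dirichlet density, which is proportional to $\prod\tau_i^{a_i-1}$. Multiplying this density by $\sum_{i\geq0}\tau_i=1$ expresses $e$ as a positive rational combination of the functions of blocks with $k+1$ in place of $k$. So we need not keep track of $k$.

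Let $\mathcal C\subset\R[x]$ be the convex cone generated by the affine functions and the block polynomials on $Q$. It suffices to prove that $g\in\mathcal C$. Indeed, the generators can be taken rational, so a representation of $g$ with real coefficients yields one with rational coefficients.

\smallskip\noindent\emph{Step 1: a separating functional.}
For $m=1$, the function $e''(s)$ is a positive multiple of $s^{a_1-1}(1-s)^{a_0-1}$. By the theorem of Bernstein and Hausdorff (see \cite{PR}), a polynomial which is positive on $[0,1]$ is a non-negative combination of such products. Applying this on a slightly larger rational interval, we find that $q(\xi\cdot x)\in\mathcal C$ whenever $\xi\in\Q^d$ and $q$ is a polynomial with $q''>0$ on the interval $\xi\cdot Q$.

Powers of rational linear forms span $\R[x]$, and $|\xi|^2|x|^2-(\xi\cdot x)^2$ is a sum of squares of rational linear forms. So for every $f\in\R[x]$ we have $f+C|x|^2\in\mathcal C$ when $C$ is large. In other words, $|x|^2$ is an algebraic interior point of $\mathcal C$.

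Suppose that $g\notin\mathcal C$. By the Hahn--Banach theorem there is a linear functional $\mu$ on $\R[x]$ with
\[
\mu\geq0\ \text{ on }\mathcal C,\qquad\mu(|x|^2)=1,\qquad\mu(g)\leq0 .
\]

\smallskip\noindent\emph{Step 2: $\mu$ is a distribution.}
By continuity, $\mu(q(\xi\cdot x))\geq0$ for every real unit vector $\xi$ and every polynomial $q$ with $q''\geq0$ on $\xi\cdot Q$. Moreover $\mu((\xi\cdot x)^2)\leq1$. Consequently
\begin{equation}\label{bound}
|\mu(q(\xi\cdot x))|\leq\tfrac12\max_{\xi\cdot Q}|q''|
\end{equation}
for every polynomial $q$.

Taking $q$ to be a power and polarising, we get $|\mu((\zeta\cdot x)^j)|\leq C^j|\zeta|^j$ for some $C$ and all $\zeta\in\C^d$. Hence
\[
\Phi(\zeta)=\sum_j\frac{\mu\bigl((-i\zeta\cdot x)^j\bigr)}{j!}
\]
is entire of exponential type. By \eqref{bound} we have $|\Phi(\zeta)|\leq|\zeta|^2$ on $\R^d$. The Paley--Wiener--Schwartz theorem \cite[Chapter VII]{Sc} says that an entire function of exponential type with polynomial growth on $\R^d$ is the Fourier transform of a compactly supported distribution. This distribution agrees with $\mu$ on polynomials, and we denote it by $\mu$ as well. By approximation, \eqref{bound} holds for all smooth $q$.

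Let $\chi\geq0$ be a smooth function of integral one, supported in the ball $B_\delta$ about the origin. By \eqref{bound}, the push-forward of $\mu$ under $x\mapsto\xi\cdot x$ is supported in $\xi\cdot Q$. So the smooth, compactly supported function $\mu*\chi$ has integral zero over every hyperplane which misses the convex set $Q+B_\delta$. By Helgason's support theorem \cite[Chapter I, \S2]{He}, such a function is supported in $Q+B_\delta$.

\smallskip\noindent\emph{Step 3: $\mu$ is non-negative on convex polynomials.}
Choose $\eta>0$ and a polytope $Q'$ containing $Q$ in its interior such that $g_0=g-\eta|x|^2$ is convex on $Q'$. On $Q'$, the function $g_0$ is a uniform limit of functions $\max(\ell_0,\ldots,\ell_m)$, with the $\ell_i$ rational and affine.

Given such a function, choose a rational point $c\in S_m$. For a small rational $\kappa>0$, the map $s_i=c_i+\kappa(\ell_i-\ell_0)$ sends $Q'$ into $S_m$. Take blocks with $a_i=(k+1)c_i$ and let $k\to\infty$. The Dirichlet measures concentrate at $c$, so
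\[
\ell_0(x)+\kappa^{-1}e(s(x))\longrightarrow\max(\ell_0,\ldots,\ell_m)(x)
\]
uniformly on $Q'$.

Thus $g_0$ is a uniform limit on $Q'$ of polynomials $p$ of the form on the left. Let $\delta$ be so small that $Q+B_\delta\subset Q'$. For rational $z\in B_\delta$ we have $p(\cdot+z)\in\mathcal C$, and therefore
\[
\int p\cdot(\mu*\chi)=\int\chi(z)\,\mu\bigl(p(\cdot+z)\bigr)\,dz\geq0 .
\]
By Step 2 we may pass to the limit and replace $p$ by $g_0$. Letting $\delta\to0$ gives $\mu(g_0)\geq0$. Hence $\mu(g)\geq\eta>0$, a contradiction.
\end{proof}

\section{Okounkov bodies with polynomial boundary}

Fix $J\geq1$ blocks with the same $k$, and put $n=k+1$. By Lemma \ref{block}, the fan of each block defines a smooth toric variety, projective over $\A^1$. Letting $s\to0$ shows that it is a modification of $\P^k\times\A^1$, and it is an isomorphism away from the central fibre. Let $H$ be the pull-back of the hyperplane class, and let $G_i$ be the divisor corresponding to the facet $y+\tau_i=s_i$. Then $H-\sum s_iG_i$ has polyhedron $P_s$, so it is relatively ample for $s\in S_m$.

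Perform these $J$ modifications on $\P^k\times\P^1$ over distinct points $y_1,\ldots,y_J\in\C^*$, and call the result $Z_0$. Let $F$ be the fibre over $0$. For $C\in\R$ and a system $s=(s^1,\ldots,s^J)$ of parameters for the blocks, set
\[
L(C,s)=H+CF-\sum_{j,i}s^j_iG^j_i,\qquad v(C,s)=C-\sum_je_j(s^j).
\]

For rational $(C,s)$ and sufficiently divisible $r$, the sections of $rL(C,s)$ are the elements $\sum_ux^uf_u(y)$ of $V(r\Delta^k\times[0,rC])$ which satisfy, for each $j$,
\begin{equation}\label{condition}
\operatorname{ord}_{y_j}f_u\geq r\,\varphi_{s^j}(u/r)\quad\text{for all }u.
\end{equation}
Counting them, we see that $L(C,s)^n=n\,v(C,s)$. This holds first for large rational $C$, and then for all values since both sides are polynomials.

Let $Z$ be the blow-up of $Z_0$ at $N$ points, with total exceptional divisor $E$.

\begin{proposition}\label{threshold}
Let $s$ range over a compact set of parameters. There are positive integers $C_0$ and $N$ and a rational $\eps>0$, with $N\eps^n=nC_0$, such that the following holds for a very general choice of the $y_j$ and of the $N$ points. The class $L(C,s)-\eps E$ on $Z$ is ample if $v(C,s)>C_0$, and is not big if $v(C,s)\leq C_0$.
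\end{proposition}

\begin{proof}
Enlarge the compact set to a polytope $S$ of parameters which contains it in its interior. Choose an integer $C_0>J+1$ such that $L(C,s)$ is ample on $Z_0$ for all $s\in S$ and $C\geq C_0-1$. It is enough to check this at the vertices of $S$ for one choice of the $y_j$, since ampleness is convex and open in families. Let
\[
\Omega=\{(C,s)\ |\ s\in S,\ |v(C,s)-C_0|\leq1\}.
\]
Take $\eps$ to be the inverse of a large multiple of $J$, and put $N=nC_0/\eps^n$. For $(C,s)\in\Omega$, define $\eps'=\eps'(C,s)>0$ by $N(\eps')^n=n\,v(C,s)$.

Put $C_j=e_j(s^j)+v(C,s)/J$, so that $C_j>1$ and $\sum C_j=C$. The polytope
\[
P_j=P_{s^j}\cap\{y\leq C_j\}
\]
is simple, its normal fan is constant on $\Omega$, and $n!\vol P_j=(N/J)(\eps')^n$. The set $\Omega$ is compact. So by Proposition \ref{fill}, if $\eps$ is small enough then $P_j$ is $(N/J,\eps')$-bounded for all $j$ and all $(C,s)\in\Omega$.

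Fix a rational point $(C,s)\in\Omega$ and a sufficiently divisible $r$, and write $L=L(C,s)$. Cut $\Delta^k\times[0,C]$ into horizontal slabs of heights $C_1,\ldots,C_J$. Consider the polynomials supported in $r$ times the $j$-th slab which satisfy the $j$-th condition \eqref{condition} with $y_j=1$. When they are expanded in $y-1$, the lowest exponents in the sense of Lemma \ref{initial} lie in $rP_j$. Hence there are $N/J$ points such that no non-zero polynomial of this kind has multiplicity greater than $r\eps'$ at all of them.

Let $W_j\subseteq V(r\Delta^k\times[0,rC])$ be the subspace defined by these multiplicity conditions, together with the $j$-th condition \eqref{condition} at $y_j=1$. A translation by an element of the torus merely moves $y_j$ and the points. So Lemma \ref{cut} gives a choice of the $y_j$ and of $N$ points for which all the conditions together have only the zero solution. This is a Zariski open property of the choice. There are only countably many triples $(C,s,r)$, so a very general choice has this property for all of them.

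For such a choice, the map which sends a section of $rL$ to its $\lfloor r\eps'\rfloor$-jets at the $N$ points is injective. Its source and target both have dimension $L^nr^n/n!+O(r^{n-1})$. So its cokernel has dimension $O(r^{n-1})$, and the same is true for jets of lower order. Since $L$ is ample on $Z_0$, Serre vanishing now gives
\begin{equation}\label{vanishing}
h^i\bigl(Z,r(L-aE)\bigr)=O(r^{n-1})
\end{equation}
for $i>0$, rational $0<a<\eps'$, and sufficiently divisible $r$.

We use the following theorem of de Fernex, K\"uronya and Lazarsfeld \cite{dFKL}. If $A$ is very ample and $D$ is not ample, then for all small rational $t>0$ some higher cohomology group of the multiples of $D-tA$ has maximal growth.

Let $(C,s)$ be a rational interior point of $\Omega$, and let $D=L-aE$ with $a$ as in \eqref{vanishing}. Take for $A$ a multiple of $L-a_0E$ with $a_0$ small. For small $t$, the class $D-tA$ is a positive multiple of a class to which \eqref{vanishing} applies. Thus $D$ is ample. By convexity, the same holds for real $(C,s)$ in the interior of $\Omega$ and real $0<a<\eps'(C,s)$.

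In particular, $L(C,s)-\eps E$ is ample when $s$ lies in the original compact set and $C_0<v(C,s)<C_0+1$. As $F$ is nef, it is ample for all larger $C$ too. When $v(C,s)=C_0$, the class is nef with top self-intersection $nC_0-N\eps^n=0$, so it is not big. As $F$ is effective, it is not big for smaller $C$ either.
\end{proof}

\begin{proof}[Proof of Theorem B]
By Proposition \ref{convex} applied to $-h$, we can write
\[
Mh(x)=\ell(x)-\sum_{j=1}^Je_j(s^j(x)),
\]
where $M$ is a positive integer, $\ell$ is rational and affine, and all the blocks have the same $k$. Apply Proposition \ref{threshold} to the compact set $s(Q)$, and put
\[
B(x)=\frac1M\Bigl(L\bigl(C_0+\ell(x),s(x)\bigr)-\eps E\Bigr)=B_0+x_1B_1+\ldots+x_dB_d .
\]
The $B_i$ are $\Q$-divisors on $Z$. For $x\in Q$, the class $B(x)-tF$ is ample if $t<h(x)$ and is not big if $t=h(x)$. It follows that it is not pseudo-effective if $t>h(x)$. Its restriction to $F\cong\P^k$ is $H/M$, and $B(x)^n=n\,h(x)/M^k$.

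Next we make $B_1,\ldots,B_d$ integral. By the Bloch--Gieseker construction \cite[Theorem 4.1.10]{La}, there is a finite cover $Z'\to Z$, with $Z'$ smooth and irreducible, on which they are $\Q$-linearly equivalent to Cartier divisors. The cover is built from pull-backs of general translates of power maps of projective spaces. So the preimage $F'$ of $F$ can be taken smooth, by Kleiman's transversality theorem, and connected, by the Fulton--Hansen theorem. Let $\delta$ be the degree of the cover. We keep the same notation for the pulled-back classes.

Form an admissible flag on $Z'$ from $F'$, its successive intersections with the preimages of $k-1$ general hyperplanes, and a point on the resulting curve. Let
\[
\Sigma=\frac1M\conv(0,e_1,\ldots,e_{k-1},\delta e_k)\subset\R^k .
\]
Suppose that $x\in Q$ is rational, and that an effective $\Q$-divisor which is $\Q$-linearly equivalent to $B(x)$ has valuation $(t,u_1,\ldots,u_k)$. Then $t\leq h(x)$. Taking degrees on the curve of the flag, as in \cite{AKL}, gives
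\[
u_k\leq\delta\bigl(1/M-u_1-\ldots-u_{k-1}\bigr).
\]
So the valuation lies in $[0,h(x)]\times\Sigma$; in particular there is no such divisor if $h(x)<0$. If $h(x)>0$, then $B(x)$ is ample, and its top self-intersection on $Z'$ is
\[
n\delta\,h(x)/M^k=n!\vol\bigl([0,h(x)]\times\Sigma\bigr).
\]
Hence in this case the Okounkov body of $B(x)$ on $Z'$ is exactly $[0,h(x)]\times\Sigma$.

Since $0\in Q\subset\R^d_+$, the positive orthant lies in the normal cone of $Q$ at the origin. So there is a smooth projective fan which refines the normal fan of $Q$ and has $\R^d_+$ as a cone. To obtain one, resolve the common refinement with the fan of $\P^d$. Let $X\to Z'$ be the toric bundle with this fan which is associated with the line bundles $B_1,\ldots,B_d$. The polytope $Q$ and the class $B_0$ define a $\Q$-divisor $D$ on $X$ such that, for sufficiently divisible $r$,
\[
H^0(X,rD)=\bigoplus_{p\in rQ\cap\Z^d}H^0\bigl(Z',rB(p/r)\bigr).
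\]

Let $Y_i$, for $i\leq d$, be the stratum of $X$ given by the cone on $e_1,\ldots,e_i$. Then $Y_d\cong Z'$, and we complete $Y_\bullet$ by the flag chosen on $Z'$. A section $\sum\sigma_p$ has valuation $(p,\nu(\sigma_p))$, where $p$ is the lexicographically least index with $\sigma_p\neq0$. Therefore $\Delta_{Y_\bullet}(X;D)$ is contained in $K_h\times\Sigma$. It also contains the fibre of $K_h\times\Sigma$ over every rational $x\in Q$ with $h(x)>0$. These fibres are dense, so $D$ is big and
\[
\Delta_{Y_\bullet}(X;D)=K_h\times\Sigma .
\]

Under the last hypothesis of the theorem we use the normal fan of $Q$ itself, so that $D$ is ample over $Z'$. The classes $B(x)$ at the vertices of $Q$ are ample, and they remain so after subtracting a small ample $\Q$-divisor $A$ on $Z'$. The corresponding summands then generate a multiple of $D-A$. Thus $D$ is the sum of a nef, relatively ample class and the pull-back of an ample class, and so it is ample.
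\end{proof}

\begin{example}
On a surface, the largest first coordinate $\mu$ of the Okounkov body of a $\Q$-divisor has degree at most two over $\Q$ \cite[Proposition 2.2]{KLM}. In higher dimension, every algebraic number $\alpha>0$ with no conjugate in $[0,\alpha)$ occurs as $\mu$.

Indeed, let $f$ be the minimal polynomial of $\alpha$, and choose a rational $b>\alpha$ such that $\alpha$ is the only root of $f$ in $Q=[0,b]$. Approximate the smooth function $(\alpha^2-x^2)/f(x)$ in $C^2(Q)$ by a rational polynomial $g$. Then $h=fg$ satisfies $h''<0$ on $Q$, $h(0)>0$ and $h(\alpha)=0$. The body given by Theorem B therefore has $\mu=\alpha$.
\end{example}

\end{document}
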